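\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\hol}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\NEB}{\mathcal{NEB}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\divi}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Secondary Burniat surfaces]{Secondary Burniat surfaces: the three
components of the moduli space are determined by topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Burniat surfaces are minimal complex surfaces of general type with $p_g=0$,
birational to $(\ZZ/2)^2$-covers of the plane branched on nine lines. They are
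called primary if $K^2=6$ and secondary if $K^2=5$ or $4$. For $K^2=4$ there
is a nodal and a non nodal family.

Bauer and Catanese found the connected components of the Gieseker moduli space
which contain the secondary ones. By \cite{BC2}, the surfaces with $K^2=5$ and
the non nodal surfaces with $K^2=4$ fill up rational connected components
$\sB_5$ and $\sB_4$, of dimensions $3$ and $2$. The theorem of \cite{BC2} on
nodal surfaces was corrected in \cite{BC3} and in the erratum. Together with
the extended Burniat surfaces, they fill up a unirational connected component
$\NEB_4$ of dimension $3$. In all three cases the fundamental group is
$Q_8\times(\ZZ/2)^{K^2-2}$, where $Q_8$ is the quaternion group \cite{BC1}.

These results leave room for further components with the same topology. For
primary Burniat surfaces, which form a connected component by Mendes Lopes and
Pardini \cite{MP}, there are none: the homotopy type characterizes them
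\cite{BC1}. The proof uses the Albanese map of an \'etale cover, a tool which
is lost when the fundamental group is finite (see the discussion in
\cite{Ca}). The characterizations of secondary Burniat surfaces due to Zhang
\cite{Zh} and Shin \cite{Sh} assume instead that the bicanonical map has
degree $4$ and smooth image.

Our first main result is that the fundamental group suffices.

\begin{theo}\label{main}
Let $S$ be a minimal surface of general type with $p_g=0$ and
$K_S^2=r\in\{4,5\}$, whose algebraic fundamental group is
$Q_8\times(\ZZ/2)^{r-2}$. Then $S$ belongs to $\sB_5$ if $r=5$, and to $\sB_4$
or $\NEB_4$ if $r=4$.
\end{theo}

The second one separates the two components with $K^2=4$.

\begin{theo}\label{homotopy}
A compact complex surface which is homotopy equivalent to a surface in one of
the components $\sB_5$, $\sB_4$, $\NEB_4$ belongs to that same component. In
particular, nodal and non nodal Burniat surfaces with $K^2=4$ are not homotopy
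equivalent.
\end{theo}

For $K^2=4$ the proof exhibits the universal cover as an intersection of five
quadrics in $\PP^7$. It follows that $\NEB_4$ is rational
(Corollary \ref{rational}). Similar equations show that in Theorem \ref{main}
one cannot replace the fundamental group by the first homology group.

\begin{theo}\label{new}
There is a family with $4$ moduli of minimal surfaces of general type with
$p_g=0$, $K^2=4$ and $H_1(S,\ZZ)=(\ZZ/2)^4$, whose fundamental group is the
extraspecial group $2^{1+4}_-$ of order $32$.
\end{theo}

Studying a surface with $p_g=0$ through eigensections on an \'etale cover is a
classical method, see Reid \cite{Re}. We apply it to line bundles which are
invariant but cannot be linearized, using Mumford's theta groups \cite{Mu}.
A precedent for our description of the universal cover is the one given by
Neves and Pignatelli \cite{NP} for $K^2=3$. Free actions on intersections of
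four quadrics in $\PP^7$ are studied in \cite{Hua}. For $K^2=5$ our last step
is Zhang's theorem.

We do not know whether, for $K^2=5$, the weaker assumption
$H_1(S,\ZZ)=(\ZZ/2)^5$ already characterizes Burniat surfaces.

\section{Invariant line bundles on the maximal abelian cover}

In Sections 1--3, $S$ is as in Theorem \ref{main}. We write $K=K_S$,
$\pi=\pi_1^{alg}(S)$ and $G=H_1(S,\ZZ)=(\ZZ/2)^r$. The character group $T$ of
$G$ is the torsion subgroup of $\Pic(S)$. Let $p\colon Y\to S$ be the \'etale
$G$-cover. Then $q(Y)=0$, and $\Pic(Y)$ has exactly one non zero torsion
element $\tau$, which defines the $\pi$-cover $\tilde Y\to Y\to S$.

The pair $(\Num(S),K)$ is isometric to the Picard lattice of a Del Pezzo
surface of degree $r$ with its anticanonical class. Indeed, the lattice is odd
unimodular of signature $(1,9-r)$. After reflections we may write
$K=(a;b_1,\dots,b_{9-r})$ with $b_1\ge b_2\ge\dots$ odd and positive and
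$a\ge b_1+b_2+b_3$. Then $K^2=r$ forces $K=(3;1,\dots,1)$.

A \emph{conic class} is a class $A$ with $A^2=0$, $KA=2$. Distinct conic
classes are incongruent modulo $2$. We also use the following properties of
the lattice.
\begin{itemize}
\item If $r=4$, each class of even square is congruent modulo $2$ to $0$, to
$K$, to a conic class, or to a class $D$ with $KD=4$, $D^2=2$.
\item If $r=5$, there are five conic classes $A_1,\dots,A_5$. They are
linearly independent, $A_iA_j=1$ for $i\neq j$, and $\sum A_i=2K$ gives their
only relation modulo $2$. The classes of square $-2$ in $K^\perp$ are the
$A_j-A_i$. Put $E_{ij}=K-A_i-A_j$. For $\{i,j,k,l,m\}=\{1,\dots,5\}$ we have
\begin{gather*}
E_{ij}^2=-1,\quad KE_{ij}=A_iE_{ij}=1,\quad A_kE_{ij}=0,\\
E_{ij}+E_{kl}=A_m,\quad K+E_{ij}=A_k+A_l+A_m .
\end{gather*}
\end{itemize}

An \emph{invariant bundle} is an element $M\in\Pic(Y)^G$. The lifts to $M$ of
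the elements of $G$ form the theta group, a central extension of $G$ by
$\CC^*$. Its commutator is an alternating form $\omega_M$ on $G$, additive in
$M$, which vanishes exactly when $M$ comes from $S$. Hence $2M=p^*D$ for some
$D$. We denote by $[M]\in\Num(S)$ the class of $D$, and set $\deg M=K[M]$.

If $\omega_M$ has rank $2s$, we call $2^s\in\{1,2,4\}$ the \emph{index} of
$M$. The theta group has $2^{r-2s}$ irreducible representations of weight one.
They have dimension $2^s$ and differ by characters of $G$. Since $G$ acts
freely, the holomorphic Lefschetz formula shows that each of them occurs in
$\sum(-1)^iH^i(M)$ with multiplicity
\begin{equation}\label{RR}
2^s\Bigl(1+\tfrac18\,[M]\,([M]-2K)\Bigr).
\end{equation}
So $[M]^2$ and $\deg M$ are even, and $4$ divides $[M]^2$ unless the index
is $4$.

\begin{lemma}\label{exist}
Let $\Lambda\supset2\Num(S)$ be the group of the classes $[M]$. Each element
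of $\Lambda$ is the class of exactly two invariant bundles $M$ and $M+\tau$,
and these have different forms. If $r=4$, then $\Lambda\ne2\Num(S)$. If $r=5$,
then $\Lambda$ consists of all classes of even square.
\end{lemma}

\begin{proof}
The first assertion holds since $\tau$ is not a pull back. We have the
Hochschild--Serre sequence
$$\Pic(S)\to\Pic(Y)^G\to H^2(G,\CC^*)\to H^2(S,\hol_S^*)\cong H^3(S,\ZZ)\cong G.$$
It gives $\dim_{\FF_2}\Lambda/2\Num(S)\ge\binom r2-r-1$, which is $1$,
respectively $4$.
\end{proof}

An \emph{invariant system} is a non zero subrepresentation of some $H^0(M)$.
Its fixed part has the form $p^*B$. Its moving part $M-p^*B$ therefore has the
same form as $M$, and the nef class $[M]-2B$. The remaining base points come
in free orbits.

A \emph{Klein pencil} is an invariant bundle $P$ of index $2$ which is the
class of a fibre of a fibration $Y\to\PP^1$ with connected fibres. It is
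determined by $[P]$.

\begin{lemma}\label{pencil}
\begin{enumerate}
\item If the moving part of an invariant system has square $0$, degree
$\le4$ and index $>1$, it is a Klein pencil.
\item If $\deg M\le2$, then $h^0(M)\le2$. If moreover $M$ is effective and
$[M]$ is a conic class, then $M$ is a Klein pencil.
\item An invariant system of index $4$ maps $Y$ onto a surface.
\end{enumerate}
\end{lemma}

\begin{proof}
Every curve dominated by $Y$ is rational. The group $G$ acts on $\PP^1$
through a group of order $\le4$, so line bundles on $\PP^1$ have index $\le2$.
This gives (3). A non zero moving part of square $0$ equals $nP$, where $P$ is
an invariant fibre class and $\deg P\ge2$. If the index is $>1$, then $n$ is
odd, and (1) follows. For (2), the moving part has square $0$ by the index
theorem, and its class is congruent to $[M]$.
\end{proof}

\begin{lemma}\label{image}
Let the surface $X\subset\PP^n$ be the image of $Y$ under an invariant system
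of index $>1$. Let $d$ be its degree, and $\gamma$ the geometric genus of a
general hyperplane section.
\begin{enumerate}
\item If $2\gamma-2<d$, the index divides $\gamma$ and $d+2$.
\item If $X$ is a complete intersection whose dualizing sheaf is generated by
one $G$-invariant section, then $X$ is not normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde X$ be an equivariant resolution, with hyperplane class $H$. We
have $q(\tilde X)=0$. In (1), $K_{\tilde X}H<0$, so $\chi(\hol_{\tilde X})=1$.
Thus $\chi(K_{\tilde X}+H)=\gamma$ and $\chi(H)=d+2-\gamma$ are dimensions of
virtual representations of weight one.

In (2), suppose $X$ normal. Since $p_g(S)=0$, it has a non rational
singularity. It has at least two of them, because $G$ fixes no point of
$\PP^n$. Then $\chi(\hol_{\tilde X})\le\chi(\hol_X)-2=0$, against
$q(\tilde X)=0$.
\end{proof}

Let $V$ be an irreducible invariant system of index $4$. The quotient
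$\bar G\cong(\ZZ/2)^4$ of $G$ by the radical of the form acts on $\PP^3$. In a
suitable basis $x_0,\dots,x_3$ of $V$, the action is generated by the double
transpositions and the even sign changes, which lie in $SL_4$. We recall the
classical geometry of this action (cf.\ \cite{Hud}). Since the normalizer
induces the whole group $Sp_4(\FF_2)$, each statement can be checked in these
coordinates.

\begin{itemize}
\item[(H1)] $V\otimes V$ is a sum of $16$ distinct characters. The ten
eigenvectors $\theta_a$ in $S^2V$ are the four diagonal quadrics
$x_0^2\pm x_1^2\pm x_2^2\pm x_3^2$ with an even number of minus signs, and the
six quadrics $x_ix_j\pm x_kx_l$. Their rulings are preserved by $\bar G$.

The characters of $\bigwedge^2V$ are $o,o+e_1,\dots,o+e_5$, where $o$ is any
one of them and $\sum e_i=0$ is the only relation among the $e_i$. So the
$\theta_a$ have characters $o+e_i+e_j$, and correspond to the edges of the
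complete graph on five vertices. Each $4$-cycle consists, in suitable
coordinates, of the diagonal quadrics.

\item[(H2)] Each $g\ne1$ in $\bar G$ fixes two skew lines. Stabilizers of
points have order $\le4$. The order is $4$ for exactly $60$ points, the
\emph{Klein points}.

\item[(H3)] Four of the $\theta_a$, the \emph{tetrad} of $g$, vanish on the
fixed lines of $g$. For $g=\mathrm{diag}(1,1,-1,-1)$ they are
$x_0x_2\pm x_1x_3$ and $x_0x_3\pm x_1x_2$. The tetrads are the five stars and
the ten graphs formed by a triangle and the opposite edge. Any six edges
contain a tetrad or are the complement of a tetrad.

\item[(H4)] An irreducible $\bar G$-stable quartic surface whose equation is
not invariant is given, in suitable coordinates, by $f(x_0,x_1)=f(x_2,x_3)$
with $f(u,v)=a(u^4+v^4)+bu^2v^2$. It is smooth and contains $48$ Klein points.
\end{itemize}

\begin{prop}\label{P3}
Let $V\subset H^0(M)$ be an irreducible invariant system without fixed part.
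Assume that $(\deg M,[M]^2)=(4,2)$, or that $r=5$ and $(\deg M,[M]^2)=(6,6)$.
Then $V$ has dimension $4$ and no base points. Its image $X\subset\PP^3$
satisfies one of the following.
\begin{enumerate}
\item $X$ is a quadric, $M=P+P'$ is a sum of two Klein pencils, and
$V=H^0(P)\otimes H^0(P')$.
\item $\deg M=6$, and $\deg X$ is a divisor of $24$ which is at least $6$.
\end{enumerate}
\end{prop}

\begin{proof}
The index is $4$, so $X$ is a surface. Its degree is even, since its equation
is an eigenvector. If $X$ is a quadric, the rulings give two invariant pencils
of index $2$ with sum $M$. Their squares are divisible by $4$, hence zero by
the index theorem, and (1) holds. Assume from now on that $X$ is not a quadric.

The system $V$ descends to a bundle $M'$ on the quotient $Y'$ of $Y$ by the
radical of $\omega_M$. We have $M'^2=4[M]^2$ and $K_{Y'}M'=8\deg M$. So there
is at most one orbit of $16$ simple base points. Blowing it up, we get a
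morphism $\phi\colon\hat Y\to X$ with $\deg\phi\cdot\deg X\in\{8,24\}$. The
group $\bar G$ acts freely on $\hat Y$, and the quotient has Picard number
$\le6$.

Suppose that $X$ is a quartic, so that $\deg\phi$ is $2$ or $6$. By
Lemma \ref{image}, $X$ is normal and its equation is not invariant. By (H4) it
is smooth and contains $12$ orbits of Klein points. A group of order $4$
cannot act freely on a fibre of length $2$ or $6$, so the fibre over each of
these points contains a curve. This gives $12$ disjoint negative curves on
$\hat Y/\bar G$, which is absurd.

It remains to exclude that $\phi$ is birational onto an octic. The general
curve of $V$ on $Y'$ is smooth of genus $1+2[M]^2+4\deg M$, and this must be
$\le21$. Hence we are in the case $(4,2)$, the general plane section of $X$ is
smooth, and $Y'$ is the minimal resolution of the normal surface $X$. Write
$K_{Y'}=4M'-\Delta$, where the support of $\Delta\ge0$ is the whole preimage
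of the non rational singularities. Then $\Delta$ is the pull back of a divisor
$\Delta_S$ with $K\Delta_S=8-r\le4$.

On the other hand, each $g\ne1$ in $\bar G$ fixes a point of $X$. This point
is a non rational singularity, since an involution of a tree of rational
curves has a fixed point. By (H2) there are at least $15/3$ orbits of such
points. So $K\Delta_S\ge5$, a contradiction.
\end{proof}

\begin{cor}\label{small}
Let $M$ be an effective invariant bundle with $\deg M\le4$ and
$[M]^2\equiv2 \pmod 4$. Then $M=P+P'+p^*B$, where $P,P'$ are Klein pencils of
degree $2$, $B\ge0$ and $KB=0$.
\end{cor}

\begin{proof}
By the index theorem, the moving part of an irreducible subsystem has degree
$4$ and square $2$.
\end{proof}

Finally we need an equivariant form of the Miyaoka--Sakai theorem \cite{Sa}.
The proof is the usual one.

\begin{lemma}\label{vanish}
Let $p'\colon Y'\to S$ be a finite \'etale cover. Let $D$ be a divisor on $Y'$
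numerically equivalent to $p'^*N$, where $N$ is a $\QQ$-divisor with $N^2>0$
and $KN>0$. Then there is an integral divisor $B\ge0$ on $S$ with
$$H^1(K_{Y'}+D-p'^*B)=0,\qquad (N-B)B\le0,\qquad K(N-2B)>0 .$$
\end{lemma}

\begin{proof}
Let $N=N^++N^-$ be the Zariski decomposition. For $B=\lfloor N^-\rfloor$ the
vanishing holds by the Kawamata--Viehweg theorem, which on a surface needs no
normal crossing assumption. If a component $C$ of $B$ has $(N-B)C>0$,
restriction to $p'^*C$ shows that the vanishing also holds for $B-C$.
Repeating this we reach $(N-B)B\le0$. Then $(N-2B)^2\ge N^2>0$ and
$N^+(N-2B)=(N^+)^2>0$, so $N-2B$ lies in the positive cone.
\end{proof}

\section{The five pencils of a surface with $K^2=5$}

In this section $r=5$. Our first goal is to show that all the conic classes
come from fibrations.

\begin{prop}\label{key}
Assume that $E=E_{ij}$ has non negative intersection with every $(-2)$-curve.
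Then $A_i$ and $A_j$ are classes of Klein pencils.
\end{prop}

\begin{proof}
Suppose not. We shall prove that every invariant bundle $M$ with $[M]=K+E$ is
a sum of Klein pencils of classes $A_k,A_l,A_m$. This is a contradiction,
since there is at most one such sum, while Lemma \ref{exist} gives two
bundles $M$.

\smallskip
\emph{Step 1: two maps to $\PP^3$.}
We have $[M]\equiv A_i+A_j\pmod2$. By Corollary \ref{small} and our
assumption, no effective invariant bundle of degree $\le4$ has class congruent
to $[M]$. In particular $H^2(M)=H^0(K_Y-M)^\vee=0$. The multiplicity
\eqref{RR} is $1$, so $H^0(M)$ contains copies $V_1,V_2$ of both irreducible
representations. For the same reason, a fixed part $p^*B$ of $V_1$ or $V_2$
has $KB=0$. But the hypothesis on $E$ gives
\begin{equation}\label{nofix}
(K+E-2B)^2=6-4EB+4B^2<0\quad\text{if } B>0,\ KB=0 .
\end{equation}
So there is no fixed part, and Proposition \ref{P3} applies. Let $X_1,X_2$ be
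the two images.

If $X_s$ is a quadric, then $M=P+P'$, where $[P]$ is a conic class with
$(K+E-[P])^2=0$. This means that $[P]\in\{A_i,A_j\}$, and $[P]$ determines
$V_s$. By our assumption, $X_1$ and $X_2$ are thus not both quadrics. Say
$\deg X_1\ge6$.

Let $Y'$ be the quotient of $Y$ by the radical of $\omega_M$. The systems
$V_1,V_2$ descend to bundles $M_1,M_2$ on $Y'$ whose difference defines the
double cover $Y\to Y'$. In particular $2M_1=2M_2$.

\smallskip
\emph{Step 2: $h^0(2M_1)\le20$, if $E$ is the class of a divisor $B>0$.}
Since $K+E$ is nef and $(K+E)B=0$, every component of $B$ is orthogonal to
$K+E$. In a decomposition $B=B_1+B_2$ we may assume $KB_2=0$, and then
$B_1B_2=-B_2^2>0$. So $B$ is $1$-connected, with $\chi(\hol_B)=0$. If its
preimage $B'\subset Y'$ has $n$ connected components, it follows that
$h^1(\hol_{B'})=h^0(\hol_{B'})=n$.

The base point free bundles $M_1,M_2$ are trivial on $B'$. Hence $p^*B$ has
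$2n$ connected components, each with a stabilizer of order $16/n$. An
invariant bundle of class $A_i$ has degree $8/n$ on such a component, so it
does not descend to the quotient by the stabilizer. The stabilizer is
therefore not cyclic, that is, $n\le4$.

Now $2M_1-B'$ pulls back to $K_Y$, so its $H^1$ vanishes and
$h^1(2M_1)\le n\le4$. We conclude since $\chi(2M_1)=16$.

\smallskip
\emph{Step 3: $h^0(2M_1)\le20$, if $E$ is not effective.}
Apply Lemma \ref{vanish} to $D=3M_1-K_{Y'}$. Here $N=(K+3E)/2$ has $N^2=1/2$
and $KN=4$. We get $KB\le1$ and
$$B^2\ge NB=\tfrac32(K+E)B-KB\ge-KB .$$
If $B\ne0$, the index theorem forces $KB=1$ and $B^2=EB=-1$, and then $B$ has
class $E$. So $B=0$, and $h^0(3M_1)=\chi(3M_1)=52$.

We claim that $h^0(M_1)=4$. Otherwise an invariant system of dimension $8$
containing $V_1$ maps $Y'$ onto a surface in $\PP^7$ whose degree $d\ge6$
divides $24$. Suppose $d\ge12$. A general section by a $\PP^5$ consists of $d$
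points in general position, which impose at least $1,6,11,12$ conditions on
forms of degree $0,1,2,3$. This gives
$$h^0(3M_1)\ge4\cdot1+3\cdot6+2\cdot11+12=56,$$
which is false. So $d\le8$. Then $\gamma\le2$ by Castelnuovo's bound, and
$d=6$ by Lemma \ref{image}. The surface is a rational normal scroll, and its
ruling yields an invariant pencil $P$ with $h^0(M-3P)\ge2$. This contradicts
$\deg(M-3P)\le0$, and the claim follows.

For $v\in\PP^3\setminus X_1$, the space $W_v\subset V_1$ of linear forms
vanishing at $v$ generates $M_1$. Since $q(Y')=0$, its Koszul complex gives an
exact sequence
$$0\to\textstyle\bigwedge^3W_v\to\bigwedge^2W_v\otimes H^0(M_1)\to
W_v\otimes H^0(2M_1)\to H^0(3M_1).$$
Hence $3h^0(2M_1)\le52+12-1=63$.

If equality holds, the last map is onto for all such $v$. The $W_v$ are the
fibres of $\mathcal W=\Omega^1_{\PP^3}(1)$, which has $c_1=-1$. On
$\PP^3\setminus X_1$ we obtain the exact sequence
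$$0\to\textstyle\bigwedge^3\mathcal W\to(\bigwedge^2\mathcal W)^{\oplus4}\to
\mathcal W^{\oplus21}\to\hol^{\oplus52}\to0 .$$
Taking determinants, $\hol(14)$ is trivial on $\PP^3\setminus X_1$. So
$\deg X_1$ divides both $14$ and $24$, against $\deg X_1\ge6$.

\smallskip
\emph{Step 4: splitting off a pencil.}
The space $H^0(2M_1)$ is the sum of $16$ eigenspaces $H^0(S,L)$, with $L$ of
class $K+E$. They are non zero by Riemann--Roch. By Steps 2 and 3, at most
four of them have dimension $>1$.

Choose bases $x$ of $V_1$ and $y$ of $V_2$ on which the theta group acts by
the same matrices up to sign. Then $\theta_a(x)\ne0$ and $\theta_a(y)$ lie in
the same eigenspace. So for at least six indices $a$ we have
$$\theta_a(y)=\lambda_a\theta_a(x),\qquad\lambda_a\in\CC,$$
and at most one $\lambda_a$ is zero. Since $X_1$ lies on no quartic,
multiplication by the $\lambda_a$ preserves the space of identical quadratic
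relations among these $\theta_a$. By (H3) there are two cases.

Suppose that the six quadrics are the complement of a tetrad. Up to scalars
they are $u_h(x_0,x_1)\pm u_h(x_2,x_3)$, $h=1,2,3$, where $\sum u_h^2=0$.
Calling them $\theta_h,\theta_h'$, the relations are spanned by
$\sum(\theta_h^2+\theta_h'^2)$ and $\sum\theta_h\theta_h'$. After scaling $y$,
all $\lambda_a$ are therefore $\pm1$, and $\lambda_h\lambda_h'$ does not
depend on $h$. So $u_h(y_0,y_1)=\pm u_h(x_0,x_1)$ for all $h$, or
$u_h(y_0,y_1)=\pm u_h(x_2,x_3)$ for all $h$. Then $y_0^2=\pm x_c^2$ for
some $c$, which contradicts $V_1\cap V_2=0$.

Hence the six quadrics contain a tetrad, say the one displayed in (H3). Its
only relation is a linear relation among the four squares. After scaling $y$,
the four $\lambda_a$ are thus $\pm1$. The double transpositions and even sign
changes of $y$ realize all $16$ choices of signs, so we may assume that they
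are $1$. This means that
$$t:=\frac{y_0}{x_0}=\frac{y_1}{x_1}=\frac{x_2}{y_2}=\frac{x_3}{y_3}.$$
The group $G$ sends the non constant function $t$ to $\pm t^{\pm1}$. So $t$
defines an invariant pencil in a bundle $P$ of index $\le2$. The sections
$x_0,x_1,y_2,y_3$ vanish on the polar divisor of $t$, whence $h^0(M-P)\ge4$.

The bundle $M-P$ has degree $\le4$ and index $>1$. By Lemma \ref{pencil} its
moving part has positive square, and this square is $2$ by the index theorem.
Corollary \ref{small} and Lemma \ref{pencil} now give $M=P+P'+P''+p^*B$, with
three Klein pencils of degree $2$ and $KB=0$. By \eqref{nofix}, $B=0$. Since
the conic classes are linearly independent, the pencils have classes
$A_k,A_l,A_m$.
\end{proof}

\begin{cor}
$K$ is ample, and each $A_i$ is the class of a Klein pencil $P_i$.
\end{cor}

\begin{proof}
Draw an arrow $i\to j$ if $A_j-A_i$ is the class of a $(-2)$-curve. There are
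no oriented cycles. If there is some arrow, we can renumber so that all arrows
increase the index and one of them ends at $5$. Then $A_5$ is not nef,
although Proposition \ref{key} applies to $E_{45}$. So there are no
$(-2)$-curves, and the proposition applies to all the $E_{ij}$.
\end{proof}

Dividing by $G$ we get fibrations $f_i\colon S\to\PP^1$, with fibre $F_i$ of
class $2A_i$. The three eigenvectors of $S^2H^0(P_i)$ give three fibres
divisible by $2$. If $E_{ij}$ is effective, it is the class of a unique
irreducible curve, which we denote by the same symbol.

\begin{lemma}\label{hexagon}
If $E_{45}$ is not effective, then $E_{i4}$ and $E_{i5}$ are effective for
$i=1,2,3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{vanish} on $S$ to $F_1+F_2+F_3-K$, whose class is
$N=K+2E_{45}$. If $B\ne0$, then $(N-2B)^2\ge5$ and $0<K(N-2B)\le5$. So
$N-2B=K$, and $B$ has class $E_{45}$. Hence $B=0$, and $h^0(F_1+F_2+F_3)=7$.

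Let $T_i\subset T$ be the plane of characters of the Klein group by which $G$
acts on the base of $P_i$. Since $P_i+P_j$ has index $4$, we have
$T_i\cap T_j=0$ for $i\neq j$. The kernel of $T_1\oplus T_2\oplus T_3\to T$
has order $\nu\ge2$. The space of binary quartics contains the trivial
character of the Klein group twice and the other characters once. So there are
$8+(\nu-1)$ independent invariant forms of tridegree $(4,4,4)$ on $(\PP^1)^3$.
They restrict to sections of $F_1+F_2+F_3$. Thus at least $\nu$ independent
ones vanish on the image $\Sigma$ of $Y$ under $(P_1,P_2,P_3)$.

As $P_iP_j=8$, the surface $\Sigma$ has tridegree $(e,e,e)$ with $e\mid8$. We
have $e\le2$ since $\nu\ge2$. We have $e\ne1$ since $P_1+P_2+P_3$ has index
$4$. So $e=2$, and some eigenspace of forms of tridegree $(2,2,2)$ has
dimension $\ge\nu$.

These eigenspaces are spanned by products of three eigenquadrics. Two products
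with the same character have no common factor, because $T_i\cap T_j=0$. So
each eigenspace has dimension $\le\min(3,\nu)$. It follows that $\nu=2$ and
that the equation of $\Sigma$ is a binomial. On $S$ this says
$$C_1+C_2+C_3=C_1'+C_2'+C_3',$$
where $2C_i$ and $2C_i'$ are distinct fibres of $f_i$.

Thus $C_1\le C_2'+C_3'$. Since $A_3C_1=1$, some component $D$ of $C_1$ has
$A_3D=1$. It lies in $C_2'$, so $A_1D=A_2D=0$. As $A_2C_1=1$, we have
$D\ne C_1$, whence $KD=1$. From $\sum A_i=2K$ we see that $D$ has class
$E_{34}$ or $E_{35}$. The same argument for $C_1'$ gives a disjoint curve,
which has the other class. We conclude by symmetry.
\end{proof}

\begin{theo}\label{five}
The bicanonical map of $S$ has degree $4$, and its image is a smooth Del Pezzo
surface of degree $5$.
\end{theo}

\begin{proof}
By Lemma \ref{hexagon}, the pairs $\{i,j\}$ with $E_{ij}$ not effective are
disjoint. So we may assume that all the $E_{ij}$ are effective, except
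possibly $E_{45}$ and $E_{23}$. Whenever both curves exist, $2(E_{ij}+E_{kl})$
is a fibre of $f_m$. Choose coordinates $t_i$ on the bases of the $f_i$ with
\begin{align*}
\divi(t_1)&=2(E_{24}+E_{35}-E_{25}-E_{34}),\\
\divi(t_2)&=2(E_{34}+E_{15}-E_{35}-E_{14}),\\
\divi(t_3)&=2(E_{14}+E_{25}-E_{15}-E_{24}).
\end{align*}
After scaling, $t_1t_2t_3=1$. So $g=(f_1,f_2,f_3)$ maps $S$, with degree
$F_1F_2=4$, onto the smooth Del Pezzo surface $Z\subset(\PP^1)^3$ of
degree $6$. The six lines $e_{i4},e_{i5}$ of $Z$ pull back to
$2E_{i4},2E_{i5}$.

Each of $f_1,f_2,f_4$ has a fibre containing $2E_{35}$. Hence a
$7$-dimensional subspace of $H^0(F_1)\otimes H^0(F_2)\otimes H^0(F_4)$ maps to
$H^0(F_1+F_2+F_4-2E_{35})$. The latter divisor has class $2K$, so this space
has dimension $6$. The resulting trilinear relation shows that
$t_4\in\CC(t_1,t_2)=\CC(Z)$.

Let $\ell$ be the class of the pencil defined by $t_4$ on $Z$. Then
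$\ell e_{i4}=A_4E_{i4}=1$ and $\ell e_{i5}=0$. So this is a pencil of lines in
the plane obtained by contracting the $e_{i5}$. Blowing up its base point, we
get a surface $\tilde Z$ and a morphism $h=(g,f_4)\colon S\to\tilde Z$ of
degree $4$ with
$$h^*(-K_{\tilde Z})=F_3+F_4+2E_{34}.$$
This divisor is twice a divisor of class $K$. Since $2T=0$, it is linearly
equivalent to $2K$. In particular $-K_{\tilde Z}$ is ample. As
$h^0(-K_{\tilde Z})=6=h^0(2K)$, the map $h$ is the bicanonical map.
\end{proof}

\section{The universal cover of a surface with $K^2=4$}

In this section $r=4$. The main point is the existence of an invariant square
root of $K_Y$.

\begin{prop}\label{spin}
The class $K$ belongs to $\Lambda$.
\end{prop}

\begin{proof}
Suppose not. If $[M]$ has degree $4$ and square $2$, then $M$ or $K_Y-M$ is
effective by \eqref{RR}, and Corollary \ref{small} produces a conic class in
$\Lambda$. By Lemma \ref{exist}, $\Lambda$ therefore contains a conic class
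$A$ in any case. The conic class $A'=K-A$ is not in $\Lambda$.

By Lemma \ref{pencil}, at most one of the two bundles of class $A$ is
effective. So we can fix $M$ with $[M]=K+A'$ such that $K_Y-M$ is not
effective. By \eqref{RR}, $H^0(M)$ contains two copies of the irreducible
representation if the index is $4$. It contains all four irreducible
representations if the index is $2$.

The moving part of an invariant system in $H^0(M)$ has a class whose square is
divisible by $4$ and at most $9$. Taking orbits of base points into account,
\begin{equation}\label{32}
\text{if the image of such a system is a surface, its degree divides }32 .
\end{equation}

\smallskip
\emph{Step 1: the eigenspaces of $H^0(2M)$ have dimension $2$.}
By Riemann--Roch it suffices to show that $H^1(S,-N)=0$ for every divisor $N$
of class $A'$. Otherwise there is a non split extension
$0\to\hol_S\to\mathcal F\to\hol_S(N)\to0$, with $c_1^2=c_2=0$. Fix a
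polarization.

If $\mathcal F$ is slope stable, it has a Hermite--Einstein metric by
Donaldson \cite{Do}, so it is projectively flat. The monodromy group in
$PGL_2$ is finitely generated and linear, hence residually finite. So it is a
quotient of $\pi$. It is cyclic or dihedral, and all subgroups of $\pi$ are
normal, so it is abelian. Thus $p^*\mathcal F\cong P\oplus P$ with $P$
invariant and $[P]=A'$, a contradiction.

If $\mathcal F$ is not stable, a saturated destabilizing subsheaf has the form
$\hol_S(N-B)$ with $B>0$, and $(N-B)B\le c_2=0$. The non zero class $N-2B$
then lies in the closure of the positive cone, so $K(N-2B)>0$. Hence $KB=0$,
and $N-2B$ is a conic class congruent to $A'$ but different from it. This is
impossible.

\smallskip
\emph{Step 2: the index of $M$ is not $4$.}
Otherwise let $X\subset\PP^7$ be the image of a system $V\oplus V$, and let
$d$ be its degree. Ten characters occur three times in $S^2(V\oplus V)$, so
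$X$ lies on ten independent quadrics. Lemma \ref{image} excludes $d=8$, so
$d\ge16$ by \eqref{32}.

Recall Castelnuovo's lemma \cite{GH}: if at least $13$ points in general
position in $\PP^5$ impose at most $11$ conditions on quadrics, the quadrics
through them cut out a rational normal curve. So the base locus of the
quadrics through $X$ has a unique three-dimensional component, a rational
normal scroll of degree $5$. Its ruling is invariant. Hence the theta group
acts with weight one on a bundle of rank $3$ over $\PP^1$. The determinant of
this bundle has form $3\omega_M=\omega_M$ and index $\le2$, a contradiction.

\smallskip
\emph{Step 3: the index of $M$ is not $2$.}
Suppose it is. We first observe:
\begin{itemize}
\item[$(*)$] $M$ is not a sum $M'+M''$ of invariant bundles with $M'$
effective, $\omega_{M'}=\omega_M$ and $h^0(M'')\ge3$.
\end{itemize}
Indeed, Lemma \ref{pencil} would give $\deg M'\le2$. The moving part of $M'$
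would then have class $A$ and form $\omega_M$, so it would equal $K_Y-M$.

Take three non isomorphic irreducible subsystems of $H^0(M)$, with bases
$x_i,y_i$ ($i=1,2,3$). We may assume that $G$ acts on $\PP^5$ by changing the
signs of the pairs $(x_i,y_i)$, and by the simultaneous substitutions
$y_i\mapsto-y_i$ and $x_i\leftrightarrow y_i$. The action on the image $X$ is
faithful, so $X$ is neither a rational curve nor a Veronese surface. By
Step 1, $X$ lies on three quadrics
$$\sum a_ix_iy_i=\sum b_i(x_i^2+y_i^2)=\sum c_i(x_i^2-y_i^2)=0 .$$

If $X$ is not a component of their intersection, this intersection is a
threefold scroll of degree $3$. Its ruling gives an invariant pencil $P$ with
$h^0(M-P)\ge3$. Taking determinants as in Step 2 we find $\omega_P=\omega_M$,
against $(*)$.

So $X$ is a component, of degree $d=4$ or $8$ by \eqref{32}. If $d=4$, then
$\gamma=0$. If $d=8$, then by B\'ezout's theorem $X$ is the complete
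intersection. Its residue $2$-form is invariant under the listed
substitutions, so $X$ is not normal by Lemma \ref{image}. Thus $\gamma\le4$,
and $\gamma$ is even by the same lemma. We use the notation $\tilde X,H$ of
its proof.

If $\gamma=0$, then $|H|$ maps $\tilde X$ onto a rational normal scroll of
degree $\ge4$. Its ruling gives an invariant pencil $P$ with $M-2P$ effective,
against $(*)$.

If $\gamma=2$, then $|K_{\tilde X}+H|$ is a pencil of curves of degree $2$.
A general member of its moving part imposes at most $4$ conditions on
$H^0(H)$, which has dimension $\ge8$. We get an invariant pencil $P$ with
$\omega_P=\omega_M$ and $h^0(M-P)\ge4$, against $(*)$.

If $\gamma=4$, the curve along which $X$ is singular is an invariant line. So
it is the line with coordinates $x_i,y_i$, for some $i$. Then
$a_i=b_i=c_i=0$ and $X$ is a union of planes, which is absurd.
\end{proof}

Let $M_+$ and $M_-=M_++\tau$ be the invariant bundles of class $K$. They
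satisfy $2M_\pm=K_Y$. Since $q(Y)=0$, the space $H^0(K_Y)$ contains each non
trivial character of $G$ once, and it has no invariants.

\begin{lemma}
The bundles $M_\pm$ have index $4$, and they have irreducible invariant
systems $V_\pm$ without base points.
\end{lemma}

\begin{proof}
By Serre duality $2h^0(M_\pm)\ge\chi(M_\pm)=8$. If the index were $2$, we
would find independent sections $x,y,x',y'$ such that $x'y'$ and
$x'^2\pm y'^2$ are multiples of $xy$ and $x^2\pm y^2$ respectively. By the
quadratic relation among these three forms, the three factors agree up to
sign. So $x'$ would be proportional to $x$ or $y$.

The class of the moving part of $V_\pm$ is characteristic, so its square is
$4$ modulo $8$. It is nef of degree $\le4$, hence equal to $K$ by the index
theorem. Finally, $M_\pm^2=16$ and the image is a surface, so there is no
orbit of base points.
\end{proof}

Let $G_\pm$ be the group of those lifts of elements of $G$ to $M_\pm$ which
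induce the natural action on $K_Y$. It is an extension of $G$ by $\pm1$, in
which a lift of $g$ has square $(-1)^{q_\pm(g)}$ for a quadratic form $q_\pm$.
Since $M_--M_+=\tau$, the sum $q_++q_-$ is the form of the extension
$\pi\to G$.

Both $M_\pm$ pull back to the same square root $H$ of $K_{\tilde Y}$, and
$H^2=32$. Bases $x$ of $V_+$ and $y$ of $V_-$ give eight independent sections
of $H$. They define a morphism $\tilde Y\to\PP^7$, equivariant for
$\pi=(G_+\times_GG_-)/\pm1$.

Let $O_\pm\subset T$ be the set of the six characters of $\bigwedge^2V_\pm$.
For $a\notin O_\pm$, let $\theta^\pm_a\in S^2V_\pm$ be the quadric with
character $a$. Put $\epsilon_\pm=-1$ on $O_\pm$ and $\epsilon_\pm=1$
elsewhere. Comparing traces on $S^2V_\pm$ and $\bigwedge^2V_\pm$, and then
using Parseval's identity, we get
\begin{equation}\label{parseval}
\sum_{a\in T}\epsilon_\pm(a)a(g)=4(-1)^{q_\pm(g)},\qquad
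\sum_{a\in T}\epsilon_+(a)\epsilon_-(a)=\sum_{g\in G}(-1)^{q_+(g)+q_-(g)} .
\end{equation}
For $\pi=Q_8\times(\ZZ/2)^2$ the last sum is $4-12=-8$. So $O_+$ and $O_-$ are
disjoint. The remaining four characters have sum zero. Hence they form a
$4$-cycle $\Gamma$ in the sense of (H1), both for $V_+$ and for $V_-$.

Up to exchanging the signs there are two cases:
$$\text{type I: }\ 0\in\Gamma,\qquad\qquad\text{type II: }\ 0\in O_- .$$
The group $\mathfrak S_5$ is transitive on $4$-cycles with a marked edge.
Therefore the type determines $(T,O_+,O_-)$ up to isomorphism. By
\eqref{parseval} it also determines $q_\pm$, and hence the action of $\pi$
on $\PP^7$.

\begin{theo}\label{four}
The canonical model of $\tilde Y$ is a complete intersection of five quadrics
$Z_\lambda\subset\PP^7$, given by
$$\theta^+_0(x)=0,\qquad\theta_a^-(y)=\lambda_a\theta_a^+(x)\quad(a\in\Gamma).$$
The canonical model of $S$ is the quotient of $Z_\lambda$ by the free action
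of $\pi$.
\end{theo}

\begin{proof}
Since $p_g(S)=0$, the image of $Y$ under $V_+$ is the quadric
$Q=\{\theta_0^+=0\}$. The sections $\theta_a^+(x)$ with $a\ne0$ are thus non
zero and span their eigenspaces. So the equations hold for suitable
$\lambda_a$.

Choose coordinates in which the $\theta_a^\pm$, $a\in\Gamma$, are diagonal.
The last four equations become $y_j^2=\ell_j(x_0^2,\dots,x_3^2)$, with
$\ell_j$ linear. So $Z_\lambda$ is a finite flat cover of $Q$ of degree $16$.
On $Q$ the eight forms $x_i^2,\ell_j$ are non zero and pairwise non
proportional, because the sections $x_i,y_j$ are independent. We show that the
$\ell_j$ cut out on $Q$ reduced curves without common components. This implies
that $Z_\lambda$ is integral.

In type I, the squares $x_i^2$ map $Q$ onto a plane, with four branch lines.
The $\ell_j$ define four further lines, and the assertion is clear.

In type II we can parametrize $Q$ by $x=(1,s,t,st)$. The $\ell_j$ are forms of
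bidegree $(1,1)$ in $(s^2,t^2)$, permuted transitively by $s\mapsto1/s$ and
$t\mapsto1/t$. If they are irreducible as such, the assertion is again clear.
Otherwise $\ell_0$, which is not a monomial, has a factor $s^2-c$ (say) with
$c\ne0$. Then, for some $j$ and up to a constant,
$$(y_0/y_j)^2=(s^2-c)/(1-cs^2),\qquad c^2\ne1 .$$
So $Y$ dominates a curve of genus $1$, which is impossible.

As $H^2=32=\deg Z_\lambda$, the morphism $\tilde Y\to Z_\lambda$ is
birational. The normalization of $Z_\lambda$ is then the canonical model of
$\tilde Y$. The dualizing sheaf $\hol(2)$ of $Z_\lambda$ pulls back to
$K_{\tilde Y}$, so the conductor divisor is zero and $Z_\lambda$ is normal.
The action of $\pi$ remains free, since a tree of rational curves has no free
involution.
\end{proof}

\section{Proof of the main theorems and a corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Zhang \cite[Theorem 1.1]{Zh} proved that a minimal surface of general type
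with $p_g=0$ and $K^2=5$, whose bicanonical map has degree $4$ and smooth
image, is a Burniat surface. So the case $r=5$ follows from
Theorem \ref{five}.

Let $r=4$ and fix a type. The parameters $\lambda$ for which $Z_\lambda$ has
at most rational double points and $\pi$ acts freely form a Zariski open
subset of $\CC^4$. By Theorem \ref{four}, all our surfaces thus lie in the
union of two irreducible subsets of the moduli space, one for each type. This
union contains the two connected components $\sB_4$ and $\NEB_4$. Hence the
two subsets are exactly these components.

In type I the parameter $\lambda_0$ plays no role and $y$ can be rescaled, so
there are at most two moduli. Therefore type I gives $\sB_4$ and type II gives
$\NEB_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
We first show that for $r=4$ the type is a homotopy invariant. View $q_\pm$ as
elements of $H^2(G,\FF_2)=S^2H^1(S,\FF_2)$. The bundle $M_\pm$ provides local
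square roots of $K_S$, with gluing maps in $G_\pm$. The failure of the cocycle
condition represents both $w_2(S)$ and the image of $q_\pm$ in $H^2(S,\FF_2)$.
The kernel of $H^2(G,\FF_2)\to H^2(S,\FF_2)$ has order $2$, as
$H^1(Y,\FF_2)=\FF_2$. So $\{q_+,q_-\}$ is the preimage of $w_2(S)$ under the
cup product, and it is a homotopy invariant by Wu's formula. By
\eqref{parseval}, $q_\pm$ has Arf invariant $1$ exactly when $0\in O_\pm$.
Hence the type is a homotopy invariant.

Now let $S'$ be a compact complex surface homotopy equivalent to a surface
with $K^2=r$ in one of the three components. Then $b_1(S')=0$, so
$b^+(S')=2p_g(S')+1$. If the equivalence reversed the orientation, we would
get $b^+=9-r$. This forces $r=4$ and $c_1^2=28>3c_2=24$, against the
Bogomolov--Miyaoka--Yau inequality. So $p_g(S')=0$ and $K_{S'}^2=r$. Not being
simply connected, $S'$ is of general type.

It remains to see that $S'$ is minimal. For $r=4$, the class $w_2(S')$ is a
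sum of products of classes of degree one. So it vanishes on spheres, and there
are no $(-1)$-curves. For $r=5$, the count in Lemma \ref{exist} applies to the
minimal model $S''$. It gives a four-dimensional space of classes of even
square in $\Num(S'')/2$. A unimodular lattice of signature $(1,3)$ is odd, so
$b_2(S'')\ge5=b_2(S')$. We conclude by Theorem \ref{main}.
\end{proof}

\begin{cor}\label{rational}
The component $\NEB_4$ is rational.
\end{cor}

\begin{proof}
The data $M_\pm,G_\pm,V_\pm$ are intrinsic, and in type II the two signs are
distinguished by the Arf invariant. So the isomorphisms between surfaces
$Z_\lambda/\pi$ of type II are induced by the pairs in $GL(V_+)\times GL(V_-)$
which normalize $G_+$ and $G_-$ and induce the same automorphism of $G$.

Such an automorphism preserves $O_-\ni0$ and $\Gamma$. So it lies in the
stabilizer of a $4$-cycle in $\mathfrak S_5$, which has order $8$. The pairs
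inducing the identity lie in $G_+\times G_-$ up to scalars. Modulo scalars we
thus get a finite $2$-group. It acts monomially on the space $\PP^3$ of the
parameters $\lambda$, and $\NEB_4$ is birational to the quotient. By Kang and
Prokhorov \cite{KP}, the field of invariants of a finite $2$-group acting
monomially on $\CC(z_1,z_2,z_3)$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
Let $T\cong(\ZZ/2)^4$ be generated by elements $e_i$, $i\in\ZZ/5$, with sum
zero. Put
$$O_+=\{0\}\cup\{e_i\},\qquad O_-=\{0\}\cup\{e_i+e_{i+2}\},\qquad
a_i=e_i+e_{i+1}.$$
Both $O_\pm$ have the shape described in (H1), so they belong to groups
$G_\pm$ with representations $V_\pm$ as above. The second sum in
\eqref{parseval} is now $-4$. Hence $\pi'=(G_+\times_GG_-)/\pm1$ is the group
$2^{1+4}_-$. It acts on
$$Z_\lambda=\{\theta^-_{a_i}(y)=\lambda_i\theta^+_{a_i}(x),\ i\in\ZZ/5\}
\subset\PP^7,\qquad\lambda\in(\CC^*)^5 .$$
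We show that, for general $\lambda$, $Z_\lambda$ is a smooth surface and the
action is free.

In both graphs (H1) the edges $a_i$ form a pentagon. The edges $a_i,a_j$ are
adjacent for $V_+$ if $i-j=\pm1$, and for $V_-$ if $i-j=\pm2$. We need the
following facts, valid for either sign. They are checked in the coordinates
of (H1).
\begin{itemize}
\item Three consecutive edges of the pentagon lie in a $4$-cycle, so their
quadrics meet only in Klein points.
\item Two of the quadrics are tangent only at Klein points.
\item At a Klein point the non vanishing $\theta_a$ form a $4$-cycle. So the
vanishing edges of the pentagon are two adjacent ones, or three non
consecutive ones, or four. In the last case, the only relation among their
differentials is between the two neighbours of the fifth edge.
\end{itemize}

In particular the five quadrics have no common zero in $\PP^3$. At a point of
$Z_\lambda$ we therefore have $x\ne0$ and $y\ne0$, and the same set $J$ of
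edges vanishes at $x$ and at $y$. Three edges are always consecutive for one
of the two signs, so $|J|\in\{0,1,2,4\}$.

A relation among the differentials of the equations indexed by $J$ would give
relations at $x$ and at $y$ with the same support. For $|J|=2$ the two edges
would be adjacent for both signs. For $|J|=4$ the fifth edge would have the
same neighbours for both signs. Neither is possible. The other equations can
be solved for $\lambda_i$. So the total space of the family is smooth of
codimension $5$, and its general fibre is a smooth surface.

The centre of $\pi'$ acts freely, since $x\neq0$ and $y\ne0$. Suppose that an
element lying over $g\ne1$ fixes a point $(x,y)$ of $Z_\lambda$. Then $x$ and
$y$ lie on fixed lines of $g$. The number of indices $i$ with $a_i(g)=-1$ is
two or four.

If it is two, these two edges are adjacent for one sign, and for that sign
they belong to the tetrad of $g$. For the other sign, the tetrad contains the
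other three edges. So $|J|=5$, which is impossible.

If it is four, say $a_0(g)=1$. Up to non zero constants, the quadrics of
$a_1,a_{-1},a_2,a_{-2}$ restrict on a fixed line to $(v,w,u,u)$ for $V_+$ and
to $(u',u',v',w')$ for $V_-$. Here $u^2+v^2+w^2=0$ and $u'^2+v'^2+w'^2=0$.
Absorbing the constants in $\lambda$, the equations give
$$u'^2=-(\lambda_2^2+\lambda_{-2}^2)\,u^2,\qquad
u^2=-(\lambda_1^{-2}+\lambda_{-1}^{-2})\,u'^2 .$$
For general $\lambda$ this forces $u=u'=0$, and again $|J|=5$.

A smooth intersection of five quadrics in $\PP^7$ is simply connected, with
ample canonical bundle $\hol(2)$, $K^2=128$ and $\chi=32$. So $Z_\lambda/\pi'$
has $K^2=4$, $p_g=q=0$, fundamental group $\pi'$ and first homology group
$(\ZZ/2)^4$. An isomorphism between two of these quotients lifts to a
projectivity normalizing $\pi'$. Up to rescaling $y$ there are finitely many
such projectivities, so the family has $4$ moduli.
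\end{proof}

\begin{thebibliography}{BC3}

\bibitem[BC1]{BC1} I. Bauer, F. Catanese, \emph{Burniat surfaces I:
fundamental groups and moduli of primary Burniat surfaces}, arXiv:0909.3699.

\bibitem[BC2]{BC2} I. Bauer, F. Catanese, \emph{Burniat surfaces II: secondary
Burniat surfaces form three connected components of the moduli space},
Invent. Math. 180 (2010), 559--588. Erratum, ibid. 197 (2014), 237--240.

\bibitem[BC3]{BC3} I. Bauer, F. Catanese, \emph{Burniat surfaces III:
deformations of automorphisms and extended Burniat surfaces}, arXiv:1012.3770.

\bibitem[Ca]{Ca} F. Catanese, \emph{Surfaces with $p_g=0$: constructions and
moduli spaces, Burniat surfaces and deformations of automorphisms},
arXiv:1205.7043.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections
over complex algebraic surfaces and stable vector bundles}, Proc. London Math.
Soc. 50 (1985), 1--26.

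\bibitem[GH]{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic
geometry}, Wiley, 1978.

\bibitem[Hua]{Hua} Z. Hua, \emph{Classification of free actions on complete
intersections of four quadrics}, arXiv:0707.4339.

\bibitem[Hud]{Hud} R. W. H. T. Hudson, \emph{Kummer's quartic surface},
Cambridge University Press, 1905.

\bibitem[KP]{KP} M. Kang, Yu. G. Prokhorov, \emph{Rationality of
three-dimensional quotients by monomial actions}, arXiv:0910.1148.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, \emph{A connected component of
the moduli space of surfaces of general type with $p_g=0$},
arXiv:math/9910012.

\bibitem[Mu]{Mu} D. Mumford, \emph{On the equations defining abelian
varieties I}, Invent. Math. 1 (1966), 287--354.

\bibitem[NP]{NP} J. Neves, R. Pignatelli, \emph{Unprojection and deformations
of tertiary Burniat surfaces}, arXiv:1101.3160.

\bibitem[Re]{Re} M. Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci.
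Univ. Tokyo 25 (1978), 75--92.

\bibitem[Sa]{Sa} F. Sakai, \emph{Reider--Serrano's method on normal surfaces},
in: Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417,
Springer, 1990.

\bibitem[Sh]{Sh} Y. Shin, \emph{A characterization of Burniat surfaces with
$K^2=4$ and of non nodal type}, arXiv:1407.5785.

\bibitem[Zh]{Zh} L. Zhang, \emph{Surfaces with $p_g=0$, $K^2=5$ and
bicanonical maps of degree $4$}, arXiv:1011.1061.

\end{thebibliography}

\end{document}
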